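\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=32truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{NaC}{Notation and Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcL}{\mathcal{L}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\wD}{\widetilde{\Delta}}
\newcommand{\emp}{\varnothing}
\newcommand{\red}{\mathrm{red}}
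\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}

\title[Conic bundles and weak Fano conic bundles]{Conic bundles and weak Fano conic bundles on projective spaces of dimension at least six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper determines all conic bundles with smooth total space over $\P^n$ for $n\geq 6$. Each is a $\P^1$-bundle, a blow-up of a split $\P^1$-bundle, or a double cover of a $\P^1$-bundle. No positivity or genericity is assumed, and the bound $n\ge 6$ is sharp. The same holds over smooth complete intersections whose dimension exceeds their codimension by at least six. As an application, we classify the Fano and weak Fano conic bundles over $\P^n$ for $n\geq 6$ and over the quadric $Q^n$ for $n\geq 7$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

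A rank $2$ vector bundle is called (weak) Fano if its projectivization is a (weak) Fano manifold. Classifying these bundles amounts to classifying the (weak) Fano manifolds that are $\P^1$-bundles over a given base. Fukuoka, Hara and Ishikawa completed this over del Pezzo $3$-folds of Picard rank $1$ in \cite{FHI21}, which is the starting point of the present article.

Mori theory leads to a larger class. By Ando \cite{Ando85}, a contraction of a Fano manifold whose fibers all have dimension one is a \emph{conic bundle}: a flat morphism $f\colon X\to Y$ of smooth projective varieties whose fibers are plane conics. Its fibers may be singular or non-reduced, and the theory of rank $2$ bundles says nothing directly about that case. A conic bundle is given by a rank $3$ bundle with a quadratic form, and rank $3$ bundles are far from classified even on $\P^n$.

We show that over a projective space of dimension at least six, every conic bundle is nevertheless built from a rank $2$ bundle in one of three explicit ways. We then determine which are weak Fano.

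\subsection{Known Results}

Rank $2$ Fano bundles on $\P^n$ and on the smooth quadric $Q^n$, $n\ge4$, were classified by Ancona, Peternell and Wi\'sniewski \cite{APW94}. Mu\~noz, Occhetta and Sol\'a Conde \cite{MOS14} treated Fano manifolds with $H^2\simeq H^4\simeq\Z$. The weak Fano case is due to Yasutake \cite{Yas12} on $\P^n$, to Takahashi \cite{Tak26,Tak26b} on $Q^n$ with $n\ge 4$, and to Fukuoka, Hara and Ishikawa \cite{FHI21,FHI25} on Fano $3$-folds of Picard rank $1$.

For conic bundles with singular fibers, Wi\'sniewski \cite{Wis91} and Romano \cite{Rom19} studied the base and the relative Picard rank when the total space is Fano. Blow-ups of split $\P^1$-bundles like those below appear in the work of Casagrande and Druel \cite{CD15}. Abban and Okada \cite{AO18} gave normal forms over $\P^n$ under the assumption that the ambient $\P^2$-bundle splits. Blanc, Lamy and Zimmermann \cite[Section~7]{BLZ21} call such conic bundles \emph{decomposable}, and ask whether there are standard conic bundles that are not.

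\subsection{Main Results}

\subsubsection{Structure of conic bundles}

The first result has no Fano hypothesis.

\begin{thm}\label{main-structure}
Let $Y\subset\P^{n+k}$ be a smooth complete intersection of dimension $n\geq k+6$, for example $Y=\P^n$ with $n\geq 6$. Let $f\colon X\to Y$ be a conic bundle. Then exactly one of the following holds.
\begin{enumerate}[\rm(i)]
\item All fibers are smooth, and $X\simeq\P(\mcF)$ for a rank $2$ bundle $\mcF$.
\item Some fiber is singular, all fibers are reduced, and
\[X\simeq\{xy=\delta z^2\}\subset\P(\mcO(-\alpha)\oplus\mcO(-\beta)\oplus\mcO),\]
where $\alpha\geq\beta$ and $\delta$ defines a smooth divisor on $Y$ of degree $\alpha+\beta\geq1$.
\item Some fiber is a double line, and
\[X\simeq\{z^2=q_{\mcF}\}\subset\P(\mcF\oplus\mcO)\]
for a rank $2$ bundle $\mcF$ and a section $q_{\mcF}\in H^0(\Sym^2\mcF)$. That is, $X$ is the double cover of $\P(\mcF)$ branched along the smooth divisor $\{q_{\mcF}=0\}$.
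\end{enumerate}
\end{thm}

In case (ii), $X$ is the blow-up of $\P(\mcO(-\beta)\oplus\mcO)$ along $\{y=\delta=0\}$.

\begin{rem}\label{rem-sharp}
The theorem fails on $\P^n$ for $2\leq n\leq5$. A general divisor of bidegree $(1,2)$ in $\P^n\times\P^2$ is then a Fano conic bundle of Picard rank $2$ with cubic discriminant. But the discriminant is empty in (i), the Picard rank is $3$ in (ii), and the discriminant has even degree in (iii).
\end{rem}

\subsubsection{Classification of weak Fano conic bundles}

\begin{thm}\label{main-wF}
Let $Y$ be $\P^n$ with $n\geq6$ or $Q^n$ with $n\geq7$. Let $r$ be its index, so that $r=n+1$ or $r=n$ respectively. The conic bundles $X\to Y$ with $-K_X$ nef and big are exactly the following.
\begin{enumerate}[\rm(i)]
\item $X=\P(\mcO(\alpha)\oplus\mcO)$, where $0\leq\alpha\leq r$.
\item $X=\{xy=\delta z^2\}$ as in Theorem~\ref{main-structure}~(ii), where $1-\alpha\leq\beta\leq\alpha\leq r$.
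\item $X$ is a smooth divisor
\[\{z^2=ax^2+2gxy+by^2\}\subset\P(\mcO(\alpha)\oplus\mcO(\beta)\oplus\mcO),\]
where $1\leq\beta\leq\alpha\leq r$, $\beta<r$, and $a,g,b$ are forms of degrees $2\alpha,\alpha+\beta,2\beta$.
\end{enumerate}
All these values of $\alpha$ and $\beta$ occur. In each case, $X$ is Fano if and only if $\alpha<r$. Thus there are $r(3r+5)/2$ irreducible families of weak Fano conic bundles over $Y$, and $r(3r-1)/2$ of them are Fano.
\end{thm}

Case (i) is the theorem of Yasutake and Takahashi, which we use in the proof. The new assertion is that (ii) and (iii) exhaust the conic bundles with singular fibers.

\subsubsection{Decomposability}

Over $\P^n$ with $n\geq 6$, the question of decomposability turns out to be Hartshorne's splitting problem for rank $2$ bundles.

\begin{cor}\label{main-cor}
For $n\geq6$, the following are equivalent.
\begin{enumerate}[\rm(a)]
\item Every rank $2$ vector bundle on $\P^n$ splits.
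\item Every conic bundle over $\P^n$ is a divisor of relative degree $2$ in a split $\P^2$-bundle.
\item The same holds for every conic bundle over $\P^n$ of Picard rank $2$ with a singular fiber.
\end{enumerate}
\end{cor}

\subsection{Strategy for Proofs}

\subsubsection{Strategy for Proof of Theorem~\ref{main-structure}}

The main case is (iii), where we must find a section of the $\P^2$-bundle that is disjoint from $X$. We work on the double cover $\wD$ of the discriminant $\Delta$ that parametrizes the lines in the singular fibers. This cover is classical; see \cite{Bea77,DK20}. On $\wD$, the equation of $X$ is a product of two linear forms, which span line bundles $\mcM$ and $\mcM'$.

These line bundles agree over the locus of double lines, which has codimension at most $3$ in $Y$. The Hodge index theorem and the Fulton--Hansen connectedness theorem then force $\mcM\simeq\mcM'$. This is where $n\geq k+6$ is needed. After a twist, the two linear forms become global sections $\ell$ and $\ell'$. Kodaira vanishing on $\wD$ lets us solve $\ell(e)=\ell'(e)=1$ by a vector $e$ defined on all of $Y$, and this is the required section.

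\subsubsection{Strategy for Proof of Theorem~\ref{main-wF}}

In case (iii), we must show that $\P(\mcF)$ is weak Fano when $X$ is. This is not formal, since the branch divisor $B$ is not known to be nef. If it failed, Mori theory on $B$ would give a subvariety of codimension at most one in $B$ covered by $B$-negative curves. On the other hand, the smoothness of $B$ forces $B$ to be nef along the ramification locus of $B\to Y$. The Chern class relation on $\P(\mcF)$ shows that these two facts are incompatible. Combining this relation with the nef threshold is a technique familiar from \cite{MOS14}.

\subsection{Organization of this article}

Section~\ref{sec-prelim} lists the results we quote and describes $\wD$. Section~\ref{sec-reduced} treats conic bundles with reduced fibers, and Section~\ref{sec-double} treats those with a double line. Theorem~\ref{main-wF} is proved in Section~\ref{sec-wF}, and Corollary~\ref{main-cor} in Section~\ref{sec-conclusions}.

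\begin{NaC}
The ground field is $\CC$. Local computations use the analytic topology.
\begin{itemize}
\item We put $\P(\mcE)=\Proj\Sym\mcE$. Its tautological class is $\xi$, and $H$ denotes the hyperplane class of $Y$ and its pull-backs.
\item The total space of a conic bundle is always smooth, and the morphism is always flat.
\item Throughout, $Y\subset\P^{n+k}$ is a smooth complete intersection of dimension $n\geq k+6$. A divisor in $|\mcO_Y(d)|$ is said to have degree $d$.
\end{itemize}
\end{NaC}

\section{Preliminaries}\label{sec-prelim}

\subsection{Results quoted from the literature}

We use the Lefschetz theorems freely. In particular, a complete intersection of dimension at least $3$ in projective space, even a singular one, has Picard group $\Z\cdot\mcO(1)$ \cite[Expos\'e~XII]{SGA2}. We also need the following four theorems.

\begin{thm}[\cite{FH79}]\label{thm-FH}
Let $V$ be an irreducible projective variety, $h\colon V\to\P^N$ a finite morphism, and $T\subset\P^N$ an irreducible closed subvariety with $\dim V+\dim T>N$. Then $h^{-1}(T)$ is non-empty and connected.
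\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{Fuj15}}]\label{thm-slc}
If $V$ is projective and semi-log canonical and $A$ is an ample Cartier divisor on $V$, then $H^i(V,\mcO_V(K_V+A))=0$ for all $i>0$.
\end{thm}

\begin{thm}[{\cite[Theorem~1.1]{Wis91}}]\label{thm-IW}
Let $R$ be a $K$-negative extremal ray on a smooth projective variety $V$. Let $l(R)$ be the least anticanonical degree of a rational curve in $R$, and let $\Phi$ be a component of a non-trivial fiber of the contraction of $R$. Then
\[\dim\mathrm{Locus}(R)+\dim\Phi\geq\dim V+l(R)-1.\]
\end{thm}

\begin{thm}[\cite{Yas12,Tak26}]\label{thm-YT}
On $\P^n$ with $n\geq4$, and on $Q^n$ with $n\geq6$, every rank $2$ weak Fano bundle is a direct sum of line bundles.
\end{thm}

\subsection{The double cover of the discriminant}

Let $f\colon X\to Y$ be a conic bundle. Then $X$ is the zero locus in $\P(\mcE)$ of a nowhere vanishing section
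\[q\in H^0(Y,\Sym^2\mcE\otimes\mcL),\]
where $\mcL$ is a line bundle and $\mcE$ is any twist of the rank $3$ bundle $f_*\omega_{X/Y}^{-1}$ \cite{Bea77,Ando85}. We regard $\mcE$ as the bundle of linear forms on $\mcE^\vee$. The discriminant $\Delta=\{\det q=0\}$ is a divisor with
\begin{equation}\label{eq-disc}
\mcO_Y(\Delta)\simeq(\det\mcE)^{\otimes2}\otimes\mcL^{\otimes3}.
\end{equation}
Let $W\subset\Delta$ be the locus where $q$ has rank $1$, with its reduced structure.

The bundle $\P(\mcE^\vee)$ carries a tautological line subbundle $\mcM\subset\mcE$. Let $\wD\subset\P(\mcE^\vee)$ be the zero scheme of the image of $q$ in $\Sym^2(\mcE/\mcM)\otimes\mcL$, and let $\pi\colon\wD\to Y$ be the projection. On $\wD$, the form $q$ is a nowhere vanishing section of $\mcM\otimes\pi^*(\mcE\otimes\mcL)$. It therefore defines a second line subbundle $\mcM'\subset\pi^*\mcE$, with
\begin{equation}\label{eq-MM}
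\mcM\otimes\mcM'\otimes\pi^*\mcL\simeq\mcO_{\wD}.
\end{equation}
Exchanging the two factors of $q$ is an involution $\sigma$ of $\wD$, and $\sigma^*\mcM=\mcM'$.

Locally on $Y$, completing the square gives a frame $x,y,z$ of $\mcE$ in which
\begin{equation}\label{eq-local}
q=z^2-(ax^2+2gxy+by^2).
\end{equation}
Then $\mcM$ is generated by $z-ux-vy$, and
\begin{equation}\label{eq-local-cover}
\wD=\{u^2=a,\ uv=g,\ v^2=b\},\qquad\sigma(u,v)=(-u,-v).
\end{equation}
So $\pi$ is finite. Splitting $\CC[u,v]$ into its even and odd parts as a module over $\CC[a,g,b]$ gives the eigenspace decomposition
\begin{equation}\label{eq-C}
\pi_*\mcO_{\wD}=\mcO_\Delta\oplus\mcC,\qquad\text{where locally }\ \mcC=\frac{\mcO_Yu\oplus\mcO_Yv}{(gu-av,\ bu-gv)}.
\end{equation}
In particular, $\Delta=\wD/\sigma$. The fixed points of $\sigma$ form $Z:=\pi^{-1}(W)_{\red}$, and $Z\simeq W$.

The next lemma uses the smoothness of $X$. Note that $W$ need not be smooth or of the expected codimension.

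\begin{lem}\label{lem-local}
Away from $W$, the divisor $\Delta$ is smooth and $\wD\to\Delta$ is an \'etale double cover. Near a point of $Z$, there is a function $h(t_1,\dots,t_{n-2})$ with $h(0)=0$ such that
\[\wD\simeq\{uv=h(t)\}\subset\CC^n,\qquad Z=\{u=v=h(t)=0\}_{\red}.\]
Consequently, $\wD$ is reduced of pure dimension $n-1$, and near each point of $Z$ one of the following holds.
\begin{enumerate}[\rm(1)]
\item $h\neq0$, $\wD$ is normal, and $W$ has pure codimension $3$ in $Y$.
\item $h=0$, $\wD$ consists of two smooth branches crossing normally along $Z$, and $W$ is smooth of codimension $2$ in $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Near a point of $\Delta\setminus W$ we may take $a=1$ and $g=0$ in \eqref{eq-local}. The smoothness of $X$ at the singular point of the fiber gives $db\neq0$. The first assertion now follows from \eqref{eq-local-cover}.

Let $p\in W$, so that $a,g,b$ vanish at $p$. Since $X$ is smooth along the double line, the binary forms
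\[(\partial a)x^2+2(\partial g)xy+(\partial b)y^2\qquad(\partial\in T_pY)\]
have no common zero on $\P^1$. Such a linear system contains two non-proportional squares, which we may assume to be $x^2$ and $y^2$. We can therefore choose coordinates $(a,b,t)$ at $p$ with $\partial g/\partial a=\partial g/\partial b=0$ at $p$. In these coordinates, $\wD$ is the hypersurface
\[uv-g(u^2,v^2,t)=0.\]
For each small $t$, the left side has a non-degenerate critical point at $u=v=0$. The Morse lemma with parameters gives the stated form, with $h(t)=g(0,0,t)$. If $h\neq0$, this hypersurface is smooth in codimension one, hence normal.
\end{proof}

\begin{cor}\label{cor-Kodaira}
For all $j>0$, we have $H^1(Y,(\pi_*\mcO_{\wD})(-j))=0$ and $H^1(Y,\mcC(-j))=0$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem-local}, $\wD$ is locally either smooth or the total space of a deformation of a node over a smooth base. It is thus Gorenstein, and semi-log canonical by inversion of adjunction. Theorem~\ref{thm-slc} and Serre duality give the first vanishing. The second follows from \eqref{eq-C}.
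\end{proof}

\section{Conic bundles with reduced fibers}\label{sec-reduced}

\begin{prop}\label{prop-reduced}
If $W=\emp$, then $X$ is as in Theorem~\ref{main-structure}~(i) or (ii).
\end{prop}

\begin{proof}
The Brauer group of $Y$ vanishes, because $H^2(\mcO_Y)=0$ and $H^3(Y,\Z)=0$. So $X$ is as in (i) if $\Delta=\emp$.

Suppose that $\Delta=\{\delta=0\}$ is non-empty. It is a smooth complete intersection of dimension at least $5$, hence simply connected. Thus $\wD$ consists of two copies of $\Delta$. Choose one of them. Then $\mcM\oplus\mcM'$ is a subbundle of $\mcE|_\Delta$, since $q$ has rank $2$ on $\Delta$. Twist $\mcE$ so that the quotient is $\mcO_\Delta$, and write $\mcM=\mcO_\Delta(-\alpha)$ and $\mcM'=\mcO_\Delta(-\beta)$. We may assume $\alpha\geq\beta$. By \eqref{eq-MM} and \eqref{eq-disc}, $\mcL=\mcO_Y(\alpha+\beta)$ and $\deg\Delta=\alpha+\beta\geq1$.

Since $H^1(\mcO_\Delta(j))=0$ for all $j$, we have
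\[\mcO_\Delta(-\alpha)\oplus\mcO_\Delta(-\beta)\oplus\mcO_\Delta\simeq\mcE|_\Delta.\]
The maps $H^1(\mcE(j)(-\Delta))\to H^1(\mcE(j))$ are therefore surjective. These groups vanish for $j\ll0$, hence for all $j$. So the isomorphism above lifts to a map on $Y$. Its determinant is a non-zero constant, and $\mcE\simeq\mcO(-\alpha)\oplus\mcO(-\beta)\oplus\mcO$.

In the corresponding coordinates, $q=xy+\delta q'$ with $q'\in H^0(\Sym^2\mcE)$. The coefficients of $x^2$, $xy$ and $xz$ in $q'$ have the negative degrees $-2\alpha$, $-\alpha-\beta$ and $-\alpha$, so they vanish. Hence
\[q=\bigl(x+\delta(g_1y+g_2z)\bigr)y+\lambda\delta z^2\]
for forms $g_1,g_2$ and a constant $\lambda$. The general fiber is smooth, so $\lambda\neq0$. Changing $x$ and rescaling $\delta$ gives (ii).
\end{proof}

\section{Conic bundles with a double line}\label{sec-double}

In this section we assume $W\neq\emp$ and prove that $X$ is as in Theorem~\ref{main-structure}~(iii).

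\subsection{A Lefschetz lemma for line bundles}

\begin{lem}\label{lem-Lef}
Let $V$ be a normal irreducible projective variety and $h\colon V\to\P^N$ a finite morphism. Let $T\subset\P^N$ be an irreducible closed subvariety with $\dim V+\dim T\geq N+2$. Then the restriction map $\Pic V\to\Pic(h^{-1}(T)_{\red})$ is injective.
\end{lem}

\begin{proof}
Put $S=h^{-1}(T)_{\red}$, $A=c_1(h^*\mcO(1))$, $d=\dim V$ and $e=N-\dim T$. Then $e\leq d-2$. Let $\mcD$ be a line bundle on $V$ that is trivial on $S$.

The refined intersection product of $V$ and $T$ \cite[Section~8.1]{Ful98} is a cycle class on $S$ whose image in $V$ is $(\deg T)A^e\cap[V]$. This class is killed by $c_1(\mcD)$. Therefore
\[c_1(\mcD)\cdot A^{d-1}=c_1(\mcD)^2\cdot A^{d-2}=0,\]
and $\mcD$ is numerically trivial by the Hodge index theorem. Since $V$ is normal, the numerically trivial line bundles form a projective algebraic group $\Pic^\tau V$; see \cite{Kle05}. The kernel of the restriction map is a closed subgroup of it. If the kernel is non-trivial, it thus contains an element of prime order.

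Such an element defines a non-trivial connected \'etale cyclic cover $V'\to V$. The variety $V'$ is normal, hence irreducible. The cover splits over $S$, because the line bundle is trivial on $S$ and the regular functions on $S$ are locally constant. So the preimage of $T$ in $V'$ is disconnected, contradicting Theorem~\ref{thm-FH}.
\end{proof}

\subsection{A global factorization of the quadratic form}

\begin{lem}\label{lem-conn}
The schemes $Z$ and $\wD$ are connected. If $V$ is the normalization of an irreducible component of $\wD$, then the preimage of $Z$ in $V$ is non-empty and connected.
\end{lem}

\begin{proof}
Each component of $W$ has dimension at least $n-3$, and $2(n-3)\geq n+k$. Hence any two components meet in $\P^{n+k}$, and $Z\simeq W$ is connected. The image in $Y$ of each component of $\wD$ is a divisor, so it meets $W$. Every component of $\wD$ therefore meets $Z$, and $\wD$ is connected.

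If $W$ has pure codimension $3$, then $\wD$ is normal by Lemma~\ref{lem-local}. So $V=\wD$ and we are done. If $W$ has a component of codimension $2$, that component is open and closed in $W$ by Lemma~\ref{lem-local}. Then $W$ is irreducible, and Theorem~\ref{thm-FH} applies with $T=W$.
\end{proof}

\begin{prop}\label{prop-factor}
After twisting $\mcE$, we have $\mcL=\mcO_Y$, and $\mcM$ has a nowhere vanishing section $\ell$ such that $\pi^*q=\ell\cdot\sigma^*\ell$.
\end{prop}

\begin{proof}
On $Z$, the subbundles $\mcM$ and $\mcM'$ of $\pi^*\mcE$ coincide. The identity is thus a trivialization $\theta_Z$ of $\mcD:=\mcM^{-1}\otimes\mcM'$ over $Z$.

Let $V$ be as in Lemma~\ref{lem-conn}, and let $T$ be a component of $W$. Then
\[\dim V+\dim T\geq(n-1)+(n-3)\geq(n+k)+2.\]
By Lemma~\ref{lem-Lef}, the pull-back of $\mcD$ to $V$ is trivial. By Lemma~\ref{lem-conn}, we can scale a trivialization so that it agrees with $\theta_Z$ on the whole reduced preimage of $Z$. Do this for every $V$. At a non-normal point, $\wD$ consists of two branches crossing normally along $Z$, so these trivializations glue. We obtain an isomorphism
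\[\theta\colon\mcM\to\mcM'=\sigma^*\mcM,\qquad\theta|_Z=\theta_Z.\]

The automorphism $\sigma^*\theta\circ\theta$ of $\mcM$ is a constant, since $\wD$ is reduced and connected. It equals $1$ on $Z$, hence everywhere. So $\theta$ lifts the involution $\sigma$ to $\mcM$, and this lift acts trivially on the fibers over the fixed points. By averaging, $\mcM$ has an invariant generator over a neighborhood of each point of $\Delta=\wD/\sigma$. Hence $\mcM$ is the pull-back of a line bundle on $\Delta$.

Since $\Pic\Delta=\Z\cdot\mcO_\Delta(1)$, we can twist $\mcE$ so that $\mcM$ is trivial. Then $\mcM'$ is trivial too, and \eqref{eq-MM} gives $\mcL\simeq\mcO_Y$. For a generator $\ell$ of $\mcM$, the form $\pi^*q$ is a non-zero constant multiple of $\ell\cdot\sigma^*\ell$. Rescaling $\ell$ finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main-structure}}

By Proposition~\ref{prop-reduced}, we may assume $W\neq\emp$. Normalize $\mcE$ as in Proposition~\ref{prop-factor}, and put $\ell'=\sigma^*\ell$. By \eqref{eq-disc}, $\det\mcE=\mcO_Y(c)$ with $2c=\deg\Delta>0$.

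\begin{lem}\label{lem-seq}
The map $\mcE^\vee\to\pi_*\mcO_{\wD}$ given by $e\mapsto\ell(e)$ and its kernel $\mcG$ fit into exact sequences
\begin{align}
&0\to\mcG\to\mcE^\vee\to\pi_*\mcO_{\wD}\to0,\label{ex-1}\\
&0\to\mcE^\vee(-\Delta)\to\mcG\to\mcC(-c)\to0.\label{ex-2}
\end{align}
\end{lem}

\begin{proof}
Locally, $\ell$ is a unit on $\wD$ times $z-ux-vy$. Up to this unit, the map is
\[(e_1,e_2,e_3)\mapsto e_3-ue_1-ve_2.\]
It is surjective by \eqref{eq-C}, which proves \eqref{ex-1}. The same presentation shows that the subsheaf $\mcG/\mcE^\vee(-\Delta)$ of $\mcE^\vee|_\Delta$ is locally generated by $(-g,a,0)$ and $(-b,g,0)$.

The section $\ell\wedge\ell'$ of $\pi^*\bigwedge^2\mcE\simeq\pi^*\mcE^\vee(c)$ is anti-invariant under $\sigma$. Multiplication by it therefore defines a map $\mcC(-c)\to\mcE^\vee|_\Delta$. Up to a unit on $\Delta$, this map is locally $w\mapsto(-vw,uw,0)$. It sends $u$ to $(-g,a,0)$ and $v$ to $(-b,g,0)$, so its image is $\mcG/\mcE^\vee(-\Delta)$. It is injective because $\wD$ is reduced and $\{u=v=0\}$ is nowhere dense in $\wD$. This proves \eqref{ex-2}.
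\end{proof}

By Corollary~\ref{cor-Kodaira}, the twists of \eqref{ex-2} and \eqref{ex-1} give surjections
\begin{align*}
H^1(\mcE^\vee(-(j+1)\Delta))&\twoheadrightarrow H^1(\mcG(-j\Delta))&&(j\geq0),\\
H^1(\mcG(-j\Delta))&\twoheadrightarrow H^1(\mcE^\vee(-j\Delta))&&(j\geq1).
\end{align*}
Since $H^1(\mcE^\vee(-j\Delta))=0$ for $j\gg0$, it follows that $H^1(\mcG)=0$. By \eqref{ex-1}, there is a section $e\in H^0(Y,\mcE^\vee)$ with $\ell(e)=1$ on $\wD$. Applying $\sigma$ gives $\ell'(e)=1$.

The function $q(e)$ is constant on $Y$ and equals $\ell(e)\ell'(e)=1$ on $\Delta$. Hence $q(e)=1$ everywhere, and $\mcE^\vee=e^\perp\oplus\mcO_Ye$ is an orthogonal decomposition. Dually, $\mcE=\mcF\oplus\mcO_Yz$ and $q=z^2-q_{\mcF}$ with $q_{\mcF}\in H^0(\Sym^2\mcF)$. So $X$ is the double cover of $\P(\mcF)$ branched along $\{q_{\mcF}=0\}$, and this divisor is smooth because $X$ is. \qed

\section{Weak Fano conic bundles}\label{sec-wF}

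In this section, $Y$ is $\P^n$ with $n\geq6$ or $Q^n$ with $n\geq7$. Put $\varepsilon=1/2$ in the first case and $\varepsilon=0$ in the second. Then $T_Y(-2\varepsilon)$ is globally generated, and $r-2\varepsilon=n$.

\subsection{Positivity along the ramification locus}

Let $X$ be as in Theorem~\ref{main-structure}~(iii). Put $P=\P(\mcF)$, and let $B\in|2\xi|$ be the branch divisor. Write $c_1(\mcF)=cH$, so that $c\geq1$, and put $\tau=r-c$. Then $-K_X$ is the pull-back of $\xi+\tau H$, while
\[-K_P=2\xi+\tau H,\qquad-K_B=\tau H|_B.\]
Set $A=\xi-\varepsilon H$. Since $H^4(Y,\Q)=\Q H^2$, the Chern class relation on $P$ takes the form
\begin{equation}\label{eq-CW}
A^2-\gamma_1AH+\gamma_2H^2=0,\qquad\gamma_1=c-2\varepsilon,\quad\gamma_2\in\Q.
\end{equation}
Here $\gamma_1H$ and $\gamma_2H^2$ are the Chern classes of the $\Q$-twisted bundle $\mcF\langle-\varepsilon H\rangle$.

We have $T_{P/Y}\simeq\mcO_P(2\xi-cH)$. So the natural map $T_{P/Y}|_B\to N_{B/P}=\mcO_B(2\xi)$ is a section of $\mcO_B(cH)$. Let $\Sigma\subset B$ be its zero set. The map $B\to Y$ is \'etale away from $\Sigma$.

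\begin{lem}\label{lem-Sigma}
The class $A$ is nef on $\Sigma$. Moreover, $\gamma_1\geq0$ and $0\leq\gamma_2\leq\gamma_1^2/2$.
\end{lem}

\begin{proof}
Since $B$ is smooth, the map $T_P|_B\to\mcO_B(2\xi)$ is surjective. On $\Sigma$ it factors through the pull-back of $T_Y$. Hence $\mcO_\Sigma(2A)$ is globally generated.

The fibers of $P$ over $W$ lie in $B$, and therefore in $\Sigma$. So $\mcF\langle-\varepsilon H\rangle$ is nef on $W$, and $\dim W\geq3$. The Chern and Segre classes of a nef $\Q$-twisted bundle are non-negative \cite[Chapter~8]{Laz04}. Thus
\[\gamma_1\geq0,\qquad\gamma_2\geq0,\qquad\gamma_1^2-\gamma_2\geq0,\qquad\gamma_1^3-2\gamma_1\gamma_2\geq0,\]
and the last assertion follows.
\end{proof}

\subsection{Descent of the weak Fano property}

\begin{prop}\label{prop-descent}
If $X$ is weak Fano, then so is $P$.
\end{prop}

\begin{proof}
The class $\xi+\tau H$ is nef and big, and $2\xi$ is effective. So $-K_P$ is big. Let $s$ be the least real number such that $L:=\xi+sH$ is nef. Then $s\leq\tau$, and we must show that $s\leq\tau/2$. Suppose instead that $s>\tau/2$. Then $\tau\geq1$ and $s>0$, and
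\begin{equation}\label{eq-gamma}
\gamma_1=n-\tau\leq n-1.
\end{equation}

\emph{Step 1: an extremal ray on $B$.}
As $X$ is weak Fano, its Mori cone is generated by finitely many curves. The pull-back of $L$ to $X$ is nef and not ample, so there is a curve $C\subset P$ with $L\cdot C=0$. Since $L+H$ is ample, we get $H\cdot C>0$ and $\xi\cdot C<0$. Hence $s$ is rational, and $C$ lies in a component $B_0$ of $B$.

The class $-K_{B_0}=\tau H$ is positive on the non-zero face of $\overline{\mathrm{NE}}(B_0)$ cut out by $L$. So there is a $K_{B_0}$-negative extremal ray $R$ with $L\cdot R=0$.

\emph{Step 2: the locus of $R$.}
Put $\mu=s+\varepsilon>0$, so that $L=A+\mu H$. If the contraction of $R$ sent a surface $\Phi$ to a point, then $A\equiv-\mu H$ on $\Phi$, and $H$ would be ample on $\Phi$. By \eqref{eq-CW} we would get $\mu^2+\gamma_1\mu+\gamma_2=0$, contradicting Lemma~\ref{lem-Sigma}. So all non-trivial fibers are curves.

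Let $\Gamma$ be a component of $\mathrm{Locus}(R)$ of maximal dimension $m$. Theorem~\ref{thm-IW} gives $n\geq m\geq n+l(R)-2$. Therefore
\[m\geq n-1\geq5,\qquad l(R)\in\{1,2\}.\]
Take a rational curve $C_0$ in $R$ with $\tau H\cdot C_0=l(R)$. The integer $-\xi\cdot C_0=sH\cdot C_0$ lies in the interval $(l(R)/2,\,l(R)]$, so it equals $l(R)$. Thus $s=\tau$, and in particular $\mu\geq1$.

\emph{Step 3: intersection numbers on $\Gamma$.}
The variety $\Gamma$ is covered by curves in $R$, and $L|_{B_0}$ is pulled back under the contraction of $R$. Hence $L^m\cdot\Gamma=0$. Put $a_i=A^iH^{m-i}\cdot\Gamma$.

The class $A$ is negative on $R$, so $\Gamma\not\subset\Sigma$ by Lemma~\ref{lem-Sigma}. It follows that $\Gamma\to Y$ is generically finite onto its image, and that $cH\cdot\Gamma$ is represented by an effective cycle on $\Sigma$. Therefore
\[a_0>0,\qquad a_i\geq0\quad(1\leq i\leq m-1).\]
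The relation \eqref{eq-CW} gives $a_{i+2}=\gamma_1a_{i+1}-\gamma_2a_i$. By Lemma~\ref{lem-Sigma} and \eqref{eq-gamma}, we have $0\leq\gamma_1\leq m$ and
\[\gamma_2\leq\frac{\gamma_1^2}{2}\leq\binom m2+\frac{\gamma_1}{2}.\]
Using the recurrence for $i=m-2$ and then for $i=m-3$, we obtain
\[a_m+\binom m2a_{m-2}\geq-\frac{\gamma_1}{2}a_{m-2}=-\frac12(a_{m-1}+\gamma_2a_{m-3})\geq-\frac12a_{m-1}-\frac{m^2}{4}a_{m-3}.\]
Since $\mu\geq1$ and $m\geq5$, this gives
\begin{align*}
L^m\cdot\Gamma=\sum_{j=0}^m\binom mj\mu^ja_{m-j}
&\geq a_m+ma_{m-1}+\binom m2a_{m-2}+\binom m3a_{m-3}+a_0\\
&\geq\Bigl(m-\frac12\Bigr)a_{m-1}+\Bigl(\binom m3-\frac{m^2}{4}\Bigr)a_{m-3}+a_0>0.
\end{align*}
This contradicts $L^m\cdot\Gamma=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main-wF}}

We go through the cases of Theorem~\ref{main-structure}.

(i) If $X$ is weak Fano, then $X=\P(\mcO(\alpha)\oplus\mcO)$ with $\alpha\geq0$ by Theorem~\ref{thm-YT}. The class $-K_X=2\xi+(r-\alpha)H$ is nef and big exactly when $\alpha\leq r$, and ample exactly when $\alpha<r$.

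(ii) The variety $\{xy=\delta z^2\}$ is smooth whenever $\{\delta=0\}$ is, and adjunction gives $-K_X=\xi+rH$. This class is big, because $\xi$ is effective and relatively ample on $X$. It is nef if $\alpha\leq r$ and ample if $\alpha<r$, since this already holds on the ambient $\P^2$-bundle. Both conditions are necessary, because $-K_X$ restricts to $(r-\alpha)H$ on the section $\{y=z=0\}$.

(iii) If $X$ is weak Fano, Proposition~\ref{prop-descent} and Theorem~\ref{thm-YT} give $\mcF=\mcO(\alpha)\oplus\mcO(\beta)$ with $\alpha\geq\beta$. Write $q_{\mcF}=ax^2+2gxy+by^2$. The forms $a,g,b$ vanish on $W\neq\emp$. If $\beta\leq0$, this forces $b=0$, and then $B$ is singular along the non-empty set $\{x=g=0\}$. Hence $\beta\geq1$.

Conversely, let $\alpha\geq\beta\geq1$. Then $a,g,b$ always have a common zero, and general forms give a smooth $X$ by Bertini's theorem. The class $-K_X$ is the pull-back of the tautological class of
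\[\mcF(\tau)=\mcO(r-\beta)\oplus\mcO(r-\alpha).\]
It is nef and big exactly when $\alpha\leq r$ and $\beta<r$, and ample exactly when $\alpha<r$.

It remains to count. The singular fibers determine the case, and $f_*\omega_{X/Y}^{-1}$ determines the integers $\alpha$ and $\beta$. For fixed integers, the equations form a non-empty open subset of a vector space. The three cases contribute $r$, $r(r-1)$ and $r(r-1)/2$ Fano families. With $\alpha=r$ they contribute a further $1$, $2r$ and $r-1$ families. This gives the stated totals. \qed

\section{Conclusions}\label{sec-conclusions}

\begin{proof}[Proof of Corollary~\ref{main-cor}]
Theorem~\ref{main-structure} shows that (a) implies (b). In case (i) we use the relative Veronese embedding $\P(\mcF)\subset\P(\Sym^2\mcF)$. Clearly (b) implies (c).

Assume (c), and let $\mcF$ be a rank $2$ bundle on $\P^n$. Twist it so that $\xi$ is very ample. The double cover $X$ of $\P(\mcF)$ branched along a general member of $|2\xi|$ is a conic bundle in $\P(\mcF\oplus\mcO)$, with discriminant of degree $2c_1(\mcF)>0$. It has Picard rank $2$ by the Lefschetz theorem, applied to the branch divisor in both $X$ and $\P(\mcF)$. The ambient $\P^2$-bundle of a conic bundle is unique, so $\mcF\oplus\mcO$ splits by (c). Hence $\mcF$ splits by the Krull--Schmidt theorem.
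\end{proof}

Together with Ando's theorem, Theorem~\ref{main-wF} lists all Fano manifolds of dimension $n+1\geq7$ that admit an equidimensional morphism with connected fibers onto $\P^n$. These fibrations form $(n+1)(3n+2)/2$ families.

Some questions are not settled here. We do not decide whether the equivalent statements of Corollary~\ref{main-cor} hold. We do not treat contractions with fibers of dimension greater than one. Nor do we treat $\P^n$ with $n\leq5$, where Remark~\ref{rem-sharp} shows that the answer is different.

\end{document}
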